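\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm, enumerate}
\usepackage{mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{State transfer on double stars: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with adjacency matrix $A$ carries the quantum walk $U(t)=\exp(itA)$.
State transfer from a vertex $x$ to a vertex $y$ is \textsl{perfect} if
$U(t)e_x$ reaches a multiple of $e_y$, and \textsl{pretty good} if it comes
arbitrarily close to one. The double star $S_{k,\ell}$ consists of two adjacent
centres, with $k$ leaves at one and $\ell$ at the other. Fan and Godsil proved
that the centres of $S_{k,k}$ admit pretty good state transfer exactly when
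$4k+1$ is not a square, and that they never admit perfect state transfer.

We prove this without eigenvalues, eigenvectors or quotient graphs. If $P$ is
a reflection of $S_{k,k}$ and $u$ is a centre, then $(2A-P)^2e_u=(4k+1)e_u$.
So the walk from $u$ is the product of two rotations, and the theorem can be
read off from their speeds. A calculation with one $2\times2$ matrix settles
transfer between the two leaves at the centre of degree three in $S_{2,\ell}$.
Together these determine all perfect and pretty good state transfer in double
stars.
\end{abstract}

\section{Introduction}

The \textsl{continuous quantum walk} on a graph with adjacency matrix $A$ is
the family of symmetric unitary matrices $U(t)=\exp(itA)$, for real $t$. Write
$e_x$ for the characteristic vector of a vertex $x$, and let $y$ be a second
vertex. There is \textsl{perfect state transfer} from $x$ to $y$ if the orbit
\[
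    \{U(t)e_x : t\in\mathbb{R}\}
\]
contains a vector $\gamma e_y$, and \textsl{pretty good state transfer} if the
closure of the orbit does. The scalar $\gamma$ has absolute value one and is
called the \textsl{phase}.

Paths were the first graphs to be understood. Their ends admit perfect state
transfer only for $P_2$ and $P_3$, by work of Christandl et al.~\cite{cddekl}.
The weaker notion is due to Godsil~\cite{godsil} and to Vinet and
Zhedanov~\cite{vz}, and Godsil, Kirkland, Severini and Smith~\cite{gkss}
determined the paths whose ends admit it. Double stars came next. For
$k,\ell\ge1$, let $S_{k,\ell}$ be the tree with adjacent \textsl{centres} $u$
and $v$, with $k$ leaves at $u$ and $\ell$ leaves at $v$. Fan and
Godsil~\cite{fg} proved the following three statements, of which the first is
their main theorem.
\begin{enumerate}[(a)]
    \item
    The centres admit pretty good state transfer if and only if $k=\ell$ and
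    $4k+1$ is not a square.
    \item
    The two leaves at $u$ in $S_{2,\ell}$ admit pretty good state transfer if
    and only if $\ell\ne2$.
    \item
    No two vertices of a double star admit perfect state transfer.
\end{enumerate}
Their proof passes to weighted quotient graphs on four and five vertices and
uses the spectral decompositions of these.

The later approaches known to us are spectral too. Banchi, Coutinho, Godsil and
Severini~\cite{bcgs} give a general criterion for pretty good state transfer,
in terms of strong cospectrality and the integer relations among eigenvalues.
Coutinho, Juliano and Spier~\cite{cjs} extend (c) to all trees on more than
three vertices. Two papers are particularly close to ours. Ackelsberg et
al.~\cite[Section~3]{abcmt} compute the spectral idempotents of a corona and
deduce a formula which, for $S_{k,k}$, gives the $u$- and $v$-entries of
\eqref{eq:walk} below. Chan et al.~\cite{cctvz} study \textsl{fractional
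revival}, where the walk is momentarily confined to two vertices. They show
that revival between cospectral vertices, through an irrational multiple of
$\pi$, yields pretty good state transfer. Our choice of times in
Theorem~\ref{thm:centres} is an instance of their idea.

Here we prove (a), (b) and (c) from the definitions. For $S_{k,k}$ the spectral
analysis is replaced by the one-line identity \eqref{eq:square}. The whole
argument for its centres consists of Lemma~\ref{lem:walk}, a parity check
(Lemma~\ref{lem:pst-centres}) and an irrational rotation
(Theorem~\ref{thm:centres}). For (b) we keep the plan of \cite{fg}, which is to
compare two frequencies. We obtain them from a $2\times2$ matrix, and we do not
need formulas for them.

The only approximation result we use is the simplest case of Kronecker's
theorem: \textsl{the positive integer multiples of an irrational number are
dense modulo $1$}. (They are distinct modulo $1$, so two of them lie within
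$\epsilon$ of each other, and the multiples of their difference go round the
circle in steps shorter than $\epsilon$.)

\section{Reflections}

Let $p$ and $q$ be the characteristic vectors of the sets of leaves at $u$ and
at $v$ respectively. In $S_{k,\ell}$ we have
\begin{equation}\label{eq:action}
    Ap=ke_u,\qquad Ae_u=p+e_v,\qquad Ae_v=e_u+q,\qquad Aq=\ell e_v.
\end{equation}

When $k=\ell$ we use a reflection of the tree to factor the walk. Reflections
are a standard means of sorting eigenvectors in this subject (see~\cite{kly}),
and the splitting of a four-level chain into two commuting two-level systems is
known in quantum control (see~\cite{egs}). Here the reflection is itself one of
the two commuting parts.

\begin{lemma}\label{lem:walk}
    Let $\delta=\sqrt{4k+1}$. In $S_{k,k}$ we have, for all real $t$,
    \begin{equation}\label{eq:walk}
    \begin{split}
        U(2t)e_u={}&\cos(\delta t)\bigl(\cos t\;e_u+i\sin t\;e_v\bigr)\\
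        &+\frac{i\sin(\delta t)}{\delta}
            \bigl(\cos t\;(e_v+2p)+i\sin t\;(e_u+2q)\bigr).
    \end{split}
    \end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the permutation matrix of an automorphism of order two that swaps
$u$ and $v$, and put $B=2A-P$. Then $P$ commutes with $A$, and
\eqref{eq:action} gives $Be_u=e_v+2p$ and
\begin{equation}\label{eq:square}
    B^2e_u=4A(Ae_u-e_v)+e_u=(4k+1)e_u.
\end{equation}
Using this and $P^2=I$ in the exponential series, we get
\[
    e^{itB}e_u=\cos(\delta t)\,e_u+\frac{i\sin(\delta t)}{\delta}(e_v+2p),
    \qquad
    e^{itP}=\cos t\;I+i\sin t\;P.
\]
Since $U(2t)=e^{itP}e^{itB}$ and $Pp=q$, the formula follows.
\end{proof}

\section{Twin Leaves}

Two distinct leaves are \textsl{twins} if they have the same neighbour. If $x$
and $y$ are twins then $A(e_x-e_y)=0$, and so $U(t)$ fixes $e_x-e_y$. This
observation is standard; see~\cite{kmp} for state transfer between twins in
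general.

The twins at $u$ in $S_{2,\ell}$ are governed by the equation
\begin{equation}\label{eq:quad}
    (s-2)(s-\ell-1)=2.
\end{equation}
It has two distinct real roots, with sum $\ell+3$ and product $2\ell$. We may
therefore write them as $a^2$ and $b^2$, where $a>b>0$.

\begin{lemma}\label{lem:twins}
    Let $x$ and $y$ be the leaves at $u$ in $S_{2,\ell}$. There are positive
    constants $c$ and $d$ such that, for all real $t$,
    \begin{equation}\label{eq:twins}
        \norm{U(2t)e_x+e_y}^2=c\cos^2(at)+d\cos^2(bt).
    \end{equation}
\end{lemma}

\begin{proof}
As $p=e_x+e_y$ and the walk fixes $e_x-e_y$,
\[
    U(2t)e_x+e_y=\tfrac12\bigl(U(2t)+I\bigr)p=U(t)\cos(tA)\,p.
\]
By \eqref{eq:action},
\[
    A^2p=2p+2e_v,\qquad A^2e_v=p+(\ell+1)e_v.
\]
So $A^2$ acts on the span of $p$ and $e_v$ with characteristic equation
\eqref{eq:quad}, and $p$ is not an eigenvector. Hence $p=f+g$ for non-zero
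vectors $f$ and $g$ with $A^2f=a^2f$ and $A^2g=b^2g$, and these are orthogonal
because $A^2$ is symmetric. Since $\cos(tA)$ is a power series in $A^2$,
\[
    \cos(tA)\,p=\cos(at)f+\cos(bt)g.
\]
As $U(t)$ is unitary, \eqref{eq:twins} holds with $c=\norm{f}^2$ and
$d=\norm{g}^2$.
\end{proof}

\begin{lemma}\label{lem:ratio}
    If $\ell=2$, then $a=2$ and $b=1$. Otherwise $a/b$ is irrational.
\end{lemma}

\begin{proof}
For $\ell=2$ the roots of \eqref{eq:quad} are $4$ and $1$. If $a/b$ is rational
then so is $b^2$, because $a^2+b^2=\ell+3$. Being a root of a monic integer
polynomial, $b^2$ is then an integer. Two integers with product $2$ differ by
$1$, while the factors in \eqref{eq:quad} differ by $\ell-1$. So $\ell=2$.
\end{proof}

\section{Perfect State Transfer}

We begin with the centres of $S_{k,k}$.

\begin{lemma}\label{lem:pst-centres}
    The centres of $S_{k,k}$ do not admit perfect state transfer.
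\end{lemma}

\begin{proof}
Suppose $U(2t)e_u=\gamma e_v$. The vector $\cos t\;p+i\sin t\;q$ is never zero,
so the entries of \eqref{eq:walk} at the leaves force $\sin(\delta t)=0$. The
entry at $u$ then forces $\cos t=0$. Thus $\delta t=n\pi$ and $t=m\pi/2$ for
integers $n$ and $m$, with $m$ odd. This gives $(4k+1)m^2=4n^2$, where the left
side is odd and the right side is even.
\end{proof}

Next we see which other pairs need attention. The lemma below does the work
that is usually done by cospectrality and vertex stabilizers~\cite{godsil}.

\begin{lemma}\label{lem:pairs}
    If $S_{k,\ell}$ has pretty good state transfer from $x$ to $y$ with phase
    $\gamma$, then one of the following holds:
    \begin{enumerate}[(i)]
        \item $x$ and $y$ are the centres, and $k=\ell$;
        \item $x$ and $y$ are twins at a centre of degree three, and $\gamma=-1$;
        \item $x$ and $y$ are the ends of $S_{1,1}=P_4$.
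    \end{enumerate}
\end{lemma}

\begin{proof}
Suppose $U(t_n)e_x\to\gamma e_y$. Then
\begin{equation}\label{eq:push}
    U(t_n)Ae_x\to\gamma Ae_y,
\end{equation}
and comparing norms shows that $x$ and $y$ have equal degrees. So either (i)
holds or both are leaves.

If the leaf $x$ has a twin $z$, then $(e_x-e_z)^TU(t)e_x=1$ for all $t$, and in
the limit $-\gamma\,e_z^Te_y=1$. Hence $\gamma=-1$ and $y$ is the only twin of
$x$, which is (ii). If $x$ has no twin, then $x$ and $y$ have different
neighbours and \eqref{eq:push} is pretty good state transfer between the
centres. These therefore have equal degrees, and $k=\ell=1$.
\end{proof}

In case (iii) the matrix $A$ is invertible, commutes with $U(t)$ and maps
$\{e_x,e_y\}$ to $\{e_u,e_v\}$. So either kind of transfer occurs between the
ends of $P_4$ exactly when it occurs between the centres.

\begin{theorem}\label{thm:pst}
    No two vertices of $S_{k,\ell}$ admit perfect state transfer.
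\end{theorem}

\begin{proof}
Perfect state transfer is pretty good, so Lemma~\ref{lem:pairs} applies.
Lemma~\ref{lem:pst-centres} excludes case (i), and with it case (iii). In case
(ii) we may take $k=2$, and \eqref{eq:twins} gives $\cos(at)=\cos(bt)=0$ for
some $t$. Then $a/b$ is a ratio of odd integers, whereas by
Lemma~\ref{lem:ratio} it is either $2$ or irrational.
\end{proof}

\section{Pretty Good State Transfer}

Each of \eqref{eq:walk} and \eqref{eq:twins} involves two angles. We choose
times at which one angle is exactly right, and let an irrational rotation take
care of the other.

\begin{theorem}\label{thm:leaves}
    The two leaves at $u$ in $S_{2,\ell}$ admit pretty good state transfer if
    and only if $\ell\ne2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pairs} the phase can only be $-1$, so transfer occurs exactly
when the function \eqref{eq:twins} has infimum zero. If $\ell=2$, this function
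is $c\cos^2(2t)+d\cos^2t$, which is periodic and never zero, so its infimum is
positive.

If $\ell\ne2$, take $t=(n+\frac12)\pi/b$ for positive integers $n$. Then
$\cos(bt)=0$. Since $a/b$ is irrational, the angles $at$ are dense modulo
$\pi$, and so $\cos(at)$ comes arbitrarily close to zero.
\end{proof}

\begin{theorem}\label{thm:centres}
    The centres of $S_{k,\ell}$ admit pretty good state transfer if and only if
    $k=\ell$ and $4k+1$ is not a square.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pairs} we may assume $k=\ell$. If $4k+1$ is a square, then
$\delta$ is an integer and \eqref{eq:walk} is periodic in $t$. The orbit of
$e_u$ is then closed, and by Lemma~\ref{lem:pst-centres} it contains no
multiple of $e_v$.

Otherwise $\delta$ is irrational. At $t=2\pi n/\delta$, for positive integers
$n$, equation \eqref{eq:walk} reads
\[
    U(2t)e_u=\cos t\;e_u+i\sin t\;e_v.
\]
These values of $t$ are dense modulo $2\pi$, and so $ie_v$ lies in the closure
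of the orbit.
\end{proof}

This completes the proof of (a), (b) and (c). By Lemma~\ref{lem:pairs} and the
remark after it, double stars have just one further instance of pretty good
state transfer, the one between the ends of $P_4$.

\section{Recurrence}

Fan and Godsil end \cite{fg} by showing, through a compactness argument valid
for all graphs, that pretty good state transfer recurs with bounded gaps. In
Theorems~\ref{thm:leaves} and~\ref{thm:centres} this can be seen directly. The
times used there form an arithmetic progression, and the $n$-th of them achieves
a prescribed accuracy whenever $n\xi$ lies in a certain open arc modulo $1$,
where $\xi$ is $a/b$ or $1/\delta$. Choose $N$ so that $\xi,2\xi,\ldots,N\xi$
leave no gap as long as this arc. Any $N$ consecutive multiples of $\xi$ are a
translate of these, and so among any $N$ consecutive times in the progression
there is one that achieves the prescribed accuracy.

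\begin{thebibliography}{99}

\bibitem{abcmt}
\textsc{E.~Ackelsberg, Z.~Brehm, A.~Chan, J.~Mundinger and C.~Tamon},
\emph{Quantum state transfer in coronas},
Electron. J. Combin. 24(2) (2017). [arXiv:1605.05260]

\bibitem{bcgs}
\textsc{L.~Banchi, G.~Coutinho, C.~Godsil and S.~Severini},
\emph{Pretty good state transfer in qubit chains---the Heisenberg Hamiltonian},
J. Math. Phys. 58 (2017), 032202.

\bibitem{cctvz}
\textsc{A.~Chan, G.~Coutinho, C.~Tamon, L.~Vinet and H.~Zhan},
\emph{Quantum fractional revival on graphs},
Discrete Appl. Math. 269 (2019), 86--98. [arXiv:1801.09654]

\bibitem{cddekl}
\textsc{M.~Christandl, N.~Datta, T.~Dorlas, A.~Ekert, A.~Kay and A.~J.~Landahl},
\emph{Perfect transfer of arbitrary states in quantum spin networks},
Phys. Rev. A 71 (2005), 032312. [arXiv:quant-ph/0411020]

\bibitem{cjs}
\textsc{G.~Coutinho, E.~Juliano and T.~J.~Spier},
\emph{No perfect state transfer in trees with more than 3 vertices},
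J. Combin. Theory Ser. B 168 (2024), 68--85. [arXiv:2305.10199]

\bibitem{egs}
\textsc{M.~Erew, M.~Goldstein and H.~Suchowski},
\emph{Complete population transfer of maximally entangled states in
$2^{2N}$-level systems via Pythagorean triples coupling},
arXiv:2001.01274.

\bibitem{fg}
\textsc{X.~Fan and C.~Godsil},
\emph{Pretty good state transfer on double stars},
Linear Algebra Appl. 438 (2013), 2346--2358. [arXiv:1206.0082]

\bibitem{godsil}
\textsc{C.~Godsil},
\emph{State transfer on graphs},
Discrete Math. 312 (2012), 129--147. [arXiv:1102.4898]

\bibitem{gkss}
\textsc{C.~Godsil, S.~Kirkland, S.~Severini and J.~Smith},
\emph{Number-theoretic nature of communication in quantum spin systems},
Phys. Rev. Lett. 109 (2012), 050502. [arXiv:1201.4822]

\bibitem{kly}
\textsc{M.~Kempton, G.~Lippner and S.-T.~Yau},
\emph{Pretty good quantum state transfer in symmetric spin networks via
magnetic field},
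Quantum Inf. Process. 16 (2017), 210.

\bibitem{kmp}
\textsc{S.~Kirkland, H.~Monterde and S.~Plosker},
\emph{Quantum state transfer between twins in weighted graphs},
arXiv:2201.02720.

\bibitem{vz}
\textsc{L.~Vinet and A.~Zhedanov},
\emph{Almost perfect state transfer in quantum spin chains},
Phys. Rev. A 86 (2012), 052319. [arXiv:1205.4680]

\end{thebibliography}
\end{document}
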